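\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
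\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sExt}{\underline{\operatorname{Ext}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\irr}{irr}

\title{Character sheaves in arbitrary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\textsc{Abstract.} Ribeiro constructed an algebraic space that parametrizes, on seminormal test schemes, the de Rham character sheaves on a commutative connected algebraic group. We describe the moduli functor on all test schemes, and we allow the group to vary over any $\Q$-scheme. If the first Betti number of the fibres is locally constant, the functor is an extension of a vector bundle evaluated on the seminormalization by a smooth group algebraic space. Over a locally noetherian base, this condition is also necessary for a moduli space to exist on seminormal test schemes. Over a field, we remove the commutativity hypothesis.
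\end{abstract}

\section{Introduction}
\subsection*{Character sheaves}
The connections $\dd+\lambda\,\dd x$ on $\Ga$, the connections $\dd+\lambda\,\dd x/x$ on $\Gm$, and the flat line bundles on an abelian variety are de Rham analogues of the characters of a group over a finite field. This paper is about the way they vary in families. Unless stated otherwise, all schemes are over $\Q$. Algebraic spaces need not be quasi-separated.

\begin{definition*}
A \emph{family of groups} over a scheme $B$ is a smooth group scheme $G\to B$ with connected fibres. Let $m$ be its group law and let $S$ be a $B$-scheme. A \emph{character sheaf} on $G_S$ is a line bundle $\sL$ with an integrable connection $\nabla$ relative to $S$ such that $m^*(\sL,\nabla)\simeq(\sL,\nabla)\boxtimes(\sL,\nabla)$. We write $G^\natural(S)$ for the group of their isomorphism classes.
\end{definition*}

Suppose that $B$ is the spectrum of a field and that $G$ is commutative. The main theorem of Ribeiro's paper \cite[Thm.~A]{Rib} provides a smooth connected group algebraic space $G^\flat$, of dimension between $\dim G$ and $2\dim G$, with $G^\flat(S)=G^\natural(S)$ for every \emph{seminormal} $S$. His proof also covers reduced $S$ when $G$ is semiabelian, and all $S$ when $G$ is an abelian variety. The next example shows what happens on other test schemes.

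\begin{example*}
Let $S=\Spec k[\tau^2,\tau^3]$ be the cuspidal cubic. Schanuel's module
\[\sL=(1-\tau x)\,k[x]+\tau^2k[\tau,x]\subset k[\tau,x]\]
is a line bundle on $\Ga\times S$, and it is stable under $\partial_x+\tau$. Thus the character sheaf $\dd+\tau\,\dd x$ descends from the normalization to $S$, although its parameter $\tau$ does not. It is not induced by a morphism from $S$ to $\Ga^\flat=\Ga$.
\end{example*}

\subsection*{A representability theorem}
Let $G$ be a commutative family of groups over $B$. Each fibre $G_b$ is an extension of an abelian variety $A_b$ by the product of a torus $T_b$ and a unipotent group $U_b$. We denote their dimensions by $a(b)$, $t(b)$ and $u(b)$. The first Betti number of $G_b$ is
\[\beta(b)=t(b)+2a(b).\]
We write $S^\sn\to S$ for the seminormalization of a scheme $S$.

\begin{introthm}[\ref{chevalley}, \ref{main}]\label{thmA}
Let $G$ be a commutative family of groups over any $\Q$-scheme $B$, and assume that $\beta$ is locally constant. The spaces $\Lie U_b$ are the fibres of a vector bundle $\fu$ on $B^\sn$. There is an exact sequence of \'etale sheaves on the category of all $B$-schemes
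\[0\to G^\reg\to G^\natural\xrightarrow{\ \irr\ }\sI\to0,\qquad \sI(S)=\Gamma(S^\sn,\fu^*),\]
in which $G^\reg$ is a smooth commutative group algebraic space over $B$ with connected fibres of dimension $\beta$.
\end{introthm}

We call $\irr(\sL,\nabla)$ the \emph{irregular type} of the character sheaf; in the example it is $\tau$. The theorem says that every irregular type occurs \'etale locally, and that character sheaves of a given irregular type have a smooth fine moduli space, with no condition on the test schemes.

\begin{proof}[Sketch of the proof]
On a vector group $V$, the Poincar\'e lemma and Milnor patching give $V^\natural(S)=V^*(S^\sn)$. This settles the case in which $G$ has a global Barsotti--Chevalley decomposition and the irregular type comes from an invariant form on $G_S$. We prove that such a decomposition exists over seminormal schemes, and over their affine nilpotent thickenings. In general, both conditions can then be achieved after a finite universal homeomorphism that is generically an isomorphism. We descend representability along this map by gluing \'etale charts, using induction on the dimension.
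\end{proof}

It follows that $G^\flat$ exists over any seminormal base, and that it has a modular description on every test scheme.

\begin{introcor}[\ref{flat}]\label{corB}
Assume moreover that $B$ is seminormal. The functor
\[G^\flat(S)=\{(\xi,\lambda)\in G^\natural(S)\times\Gamma(S,\fu^*)\;:\;\irr(\xi)=\lambda|_{S^\sn}\}\]
is a smooth commutative group algebraic space with connected fibres of dimension $\dim G_b+a(b)$. Over a field it is Ribeiro's space. There is an exact sequence of \'etale sheaves
\[0\to\widehat{\fu^*}\to G^\flat\to G^\natural\to\fu^*\otimes(\cO^\sn/\cO)\to0.\]
\end{introcor}

Here $\widehat{\fu^*}$ is the formal completion along the zero section, and $\cO^\sn/\cO$ is the cokernel of $\cO\to\cO^\sn$, where $\cO^\sn(S)=\Gamma(S^\sn,\cO)$. In particular $G^\flat(S)=G^\natural(S)$ for seminormal $S$. If no $U_b$ is trivial, the seminormal schemes are the only ones on whose small \'etale site $G^\flat\to G^\natural$ is an isomorphism.

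\subsection*{Degenerating families}
The hypothesis on $\beta$ is optimal.

\begin{introthm}[\ref{converse}]\label{thmC}
Let $G$ be a commutative family of groups over a locally noetherian $\Q$-scheme $B$.
\begin{enumerate}
\item Some algebraic space over $B$ represents $G^\natural$ on seminormal $B$-schemes if and only if $\beta$ is locally constant.
\item The functor $G^\natural$ is an algebraic space if and only if $\beta$ is locally constant and all fibres of $G$ are semiabelian.
\end{enumerate}
\end{introthm}

In (1), no smoothness, separation or finiteness condition is imposed on the algebraic space. For instance, the group law $x+y+bxy$ over $\Spec k[b]$ degenerates $\Gm$ to $\Ga$. The moduli spaces of its fibres are $\Ga/\Z$ and $\Ga$. They all have dimension one, but the family has no moduli space.

\subsection*{Non-commutative groups and functoriality}
Let $G$ be any connected algebraic group over a field, with derived group $D$ and abelianization $G^\ab=G/D$. The quotient of $D$ by its unipotent radical is semisimple. Let $\Phi$ be the Cartier dual of the kernel of its simply connected cover; this is a finite \'etale group.

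\begin{introthm}[\ref{noncommutative}]\label{thmD}
There is an exact sequence $0\to(G^\ab)^\natural\to G^\natural\to\Phi\to0$ of \'etale sheaves on all test schemes. On seminormal test schemes, $G^\natural$ is represented by a smooth commutative group algebraic space $G^\flat$ with identity component $(G^\ab)^\flat$ and component group $\Phi$. The functor $G^\natural$ is an algebraic space if and only if $G^\ab$ is semiabelian.
\end{introthm}

For example, $\mathrm{PGL}_n^\natural=\Z/n$. We do not treat non-commutative groups over a general base. The remaining hypotheses of \cite[Thm.~A]{Rib}, connectedness and characteristic zero, cannot be removed; see Remark~\ref{hypotheses}.

The modular description also shows that $G\mapsto G^\flat$ is an exact functor on commutative connected algebraic groups (Proposition~\ref{exact}). Three cases of this are proved in \cite[Thm.~B]{Rib}, where the general statement is said to fail. Remark~\ref{correction} explains why the example proposed there is not a counterexample.

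\subsection*{Comparison with earlier work}
For abelian schemes, representability is due to Mazur and Messing \cite{MM}. The description of character sheaves as extensions with an invariant form, and the group $K$ of Section~\ref{sec:decomposed}, come from their work and from the duality theory of $1$-motives \cite{Del,Lau,BVB,Ber}. The presentation $G^\flat=K/X$ is Ribeiro's. Over a field he also obtains a precursor of the sequence in Corollary~\ref{corB}, whose last two terms are the fppf sheaves $\sExt^1(G_{\mathrm{dR}},\Gm)$ and $\sExt^1(U,\Gm)$. He uses the symbol $G^\natural$ for the first of these, and identifies it with our functor on reduced schemes.

Gabber showed that $\sExt^1(\Ga,\Gm)\neq0$. Ribeiro and Rosengarten \cite[Thm.~C]{RR} proved that its sections over an affine scheme vanish exactly when the reduction is seminormal, and they report that Gabber announced a similar result. Arinkin and Mundinger \cite{AM} describe, under technical assumptions, the stacky Cartier dual of an affine commutative group as a classifying stack for the $h$-topology. Our computation for vector groups is a de Rham counterpart of these results, and we claim little novelty for it. For semiabelian schemes, the relative Barsotti--Chevalley decomposition is in \cite[Ch.~I, \S2]{FC}. Appendix~\ref{appendix} collects the facts on seminormality that we use, together with two general criteria.

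\section{Character sheaves and seminormalization}
\subsection{Definitions and first properties}
A family of groups is separated and of finite presentation \cite[Exp.~VI$_{\mathrm B}$, Cor.~5.5]{SGA3}. In this subsection it need not be commutative.

\begin{lemma}\label{rigid}
Let $G$ be a family of groups over $S$. A function $f$ on $G$ with $\dd f=0$ in $\Omega^1_{G/S}$ comes from $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is noetherian and that $f$ vanishes on the unit section. Since we are in characteristic zero, the Taylor expansion of $f$ along this section is zero. By Krull's intersection theorem, $f$ vanishes on an open neighbourhood of the section. This neighbourhood contains the generic point of every fibre, hence all associated points of $G$.
\end{proof}

A \emph{pinching square} is given by a finite universal homeomorphism $C\to C_1$ of noetherian rings and an ideal $J\subset C$ that maps isomorphically onto an ideal of $C_1$. Then $C=C_1\times_{C_1/J}C/J$. We say that a functor $P$ \emph{satisfies patching} if
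\[P(C)\xrightarrow{\ \sim\ }P(C_1)\times_{P(C_1/J)}P(C/J)\]
for every pinching square over the base.

\begin{lemma}\label{pairs}
Let $G$ be a family of groups over $B$.
\begin{enumerate}
\item The functor $G^\natural$ is an fppf sheaf, commutes with filtered colimits of rings, and satisfies patching.
\item The group $G^\natural(S)$ classifies pairs $(E,\alpha)$, where $E$ is a central extension of $G_S$ by $\Gm$ and $\alpha$ is a bi-invariant relative $1$-form on $E$ restricting to $\dd z/z$ on $\Gm$. If $G$ is commutative, so is $E$.
\item A pair is trivial if and only if it has a \emph{horizontal splitting}, that is, a homomorphic section $\sigma\colon G_S\to E$ with $\sigma^*\alpha=0$. Such a splitting is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting multiplicativity to the unit section $e$ shows that $e^*\sL$ is trivial. Two trivializations differ by a unit on $S$, so $G^\natural(S)$ also classifies character sheaves rigidified along $e$. By Lemma~\ref{rigid}, rigidified line bundles with connection on a power of $G_S$ have no nontrivial automorphisms. In particular, there is a unique horizontal isomorphism $\varphi\colon m^*\sL\to\sL\boxtimes\sL$ respecting the rigidifications.

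Part (1) therefore follows from the corresponding properties of the groupoids of line bundles with integrable connection on $G$ and $G\times G$. Only patching needs comment. A pinching square remains one after tensoring with the ring of an affine open subset of $G_C$ or $G_C^2$, by flatness. Finite projective modules patch \cite[Thm.~2.2]{Fer}. Since $\sL$ and $\sL\otimes\Omega^i$ are the fibre products of their three base changes, connections and their integrability patch as well.

By uniqueness, $\varphi$ is associative, and it is symmetric if $G$ is commutative. It thus makes the $\Gm$-torsor $E$ of $\sL$ a central extension. The connection is a $\Gm$-invariant form $\alpha$ on $E$ restricting to $\dd z/z$ on the fibres. The map $\varphi$ is horizontal exactly when $m^*\alpha=\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha$, which means that $\alpha$ is bi-invariant. Bi-invariant forms are closed, so the construction can be reversed. This proves (2). A horizontal splitting is a rigidified trivialization, which gives (3).
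\end{proof}

\begin{lemma}\label{leftexact}
An exact sequence $1\to G_1\to G_2\to G_3\to1$ of families of groups induces an exact sequence $0\to G_3^\natural\to G_2^\natural\to G_1^\natural$.
\end{lemma}

\begin{proof}
Suppose that a pair $(E,\alpha)$ on $G_3$ becomes trivial on $G_2$. We get a homomorphism $\sigma\colon G_2\to E$ over $G_3$ with $\sigma^*\alpha=0$. Its restriction to $G_1$ is a character with zero differential, hence is trivial by Lemma~\ref{rigid}. So $\sigma$ descends to a horizontal splitting over $G_3$.

Now let $(E,\alpha)$ be a pair on $G_2$ with a horizontal splitting $\sigma$ over $G_1$. By uniqueness, $\sigma$ commutes with conjugation, so $\sigma(G_1)$ is normal in $E$. The quotient $E/\sigma(G_1)$ is a central extension of $G_3$ to which $\alpha$ descends, and its pullback is $(E,\alpha)$.
\end{proof}

\subsection{Vector groups}
We identify a vector bundle $V$ with its additive group scheme, and $V^*$ with the invariant forms on $V$.

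\begin{proposition}\label{vector}
Let $V$ be a vector bundle on a scheme $S$. Both maps
\[V^\natural(S)\longrightarrow V^\natural(S^\sn)\longleftarrow\Gamma(S^\sn,V^*)\]
are isomorphisms, the second being $\lambda\mapsto(\cO,\dd+\lambda)$.
\end{proposition}

\begin{proof}
The statement is local, so let $S=\Spec R$ and $V=\Ga^n$. Suppose first that $R$ is seminormal. By (S4), a rigidified line bundle on $V$ is trivial, and the units on $V$ and $V\times V$ are constant. Hence $V^\natural(R)$ is the group of closed forms $\lambda$ with $m^*\lambda=\mathrm{pr}_1^*\lambda+\mathrm{pr}_2^*\lambda$. These are the invariant forms, so the second map is bijective.

Next let $J\subset R$ be an ideal of square zero. Line bundles with integrable connection on $\A^r_R$ are classified by the first hypercohomology group of the complex
\[\cO^\times\xrightarrow{\ \dd\log\ }\Omega^1\to\Omega^2\to\cdots.\]
The kernel of reduction modulo $J$ on this complex is $J\otimes_R\Omega^\bullet$. By the Poincar\'e lemma, it has no hypercohomology in positive degrees. Taking $r=n$ and $r=2n$, we obtain $V^\natural(R)=V^\natural(R/J)$.

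For the first map, we may assume by a limit argument that $R$ is of finite type over $\Q$, and we use induction on $\dim R$. By the previous paragraph we may assume that $R$ is reduced. The finite map $R\to R^\sn$ then becomes an isomorphism after inverting a nonzerodivisor $f$. Lemma~\ref{conductor} gives a pinching square whose ideal $J$ contains a power of $f$. The rings $R/J$ and $R^\sn/J$ have smaller dimension, and they have the same seminormalization by (S2). So $V^\natural(R/J)\to V^\natural(R^\sn/J)$ is bijective, and patching gives $V^\natural(R)=V^\natural(R^\sn)$.
\end{proof}

\subsection{The Barsotti--Chevalley decomposition in families}
Let $G$ be a commutative family of groups over $B$, and let $n\geq2$. Multiplication by $n$ is \'etale, so $G[n]$ is \'etale, separated and of finite presentation. Its fibre at $b$ has order $n^{\beta(b)}$. Hence $\beta$ is constructible and lower semicontinuous, and it is locally constant if and only if $G[n]$ is finite \cite[\S18.2]{EGA}. In particular, this condition descends to a finite stage in limit arguments.

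\begin{definition}
A \emph{decomposition} of $G$ is a closed subgroup $T\times V\subset G$, where $T$ is a torus and $V$ is a vector bundle, such that the quotient is an abelian scheme.
\end{definition}

We write $\eta$ and $s$ for the generic and closed points of a discrete valuation ring $O$. We will use the following results over $O$.
\begin{itemize}
\item[(D1)] A flat separated group scheme of finite type with affine generic fibre is affine \cite[Prop.~2.3.1]{Ana}.
\item[(D2)] The quotient of a family of groups by a flat closed subgroup is a scheme \cite[Thm.~4.C]{Ana}. A family of groups with proper fibres is proper \cite[\S15.7]{EGA}.
\end{itemize}
By Cartier's theorem, every flat group scheme of finite type over $O$ is smooth.

\begin{lemma}\label{dvr}
Let $G$ be a commutative family of groups over a discrete valuation ring, with $\beta$ constant. Let $N$ be the closure of a connected affine subgroup of $G_\eta$. Then $N$ is smooth, and $N_s$ is connected and affine, with the same toric and unipotent ranks as $N_\eta$. The closures of $T_\eta$, $U_\eta$ and $T_\eta\times U_\eta$ have special fibres $T_s$, $U_s$ and $T_s\times U_s$.
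\end{lemma}

\begin{proof}
The group $N$ is smooth and affine by (D1). The group $N[n]$ is \'etale and closed in $G[n]$, hence finite \'etale. Write the geometric special fibre of $N$ as $\Gm^{t'}\times\Ga^{u'}\times F$ with $F$ finite, and let $t$ be the toric rank of $N_\eta$. Then $n^{t'}|F[n]|=n^t$ for all $n$. Thus $t'=t$ and $F=0$, and the unipotent ranks agree by dimension.

Applying this to $T_\eta\times U_\eta$ gives $t(s)\geq t(\eta)$ and $u(s)\geq u(\eta)$. Both are equalities, because $t+2u=2\dim G_b-\beta$ is constant. The last assertion follows.
\end{proof}

\begin{theorem}\label{chevalley}
Let $G$ be a commutative family of groups over a seminormal scheme $B$, with $\beta$ locally constant. Then $G$ has a unique decomposition.
\end{theorem}

\begin{proof}
In a decomposition, $T$ and $V$ are reduced closed subschemes with prescribed fibres, and the linear structure of $V$ is given by the exponential on each fibre. This proves uniqueness. The problem is therefore local, and by (S3) we may assume that $B$ is of finite type over $\Q$.

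Let $\fg=\Lie G$. For $b\in B$, consider the subgroups $T_b$ and $L_b=T_b\times U_b$ of $G_b$, and the graph $\Gamma_b\subset\fg_b\times G_b$ of $\exp\colon\Lie U_b\to U_b$. We check that these three collections satisfy the hypotheses of Proposition~\ref{smoothness}. Their unions are constructible, because the decomposition of the generic fibre over an integral subscheme of $B$ spreads out to a dense open subset. The condition on discrete valuation rings holds for $T_b$ and $L_b$ by Lemma~\ref{dvr}. The same lemma, applied to $\fg\times G$, shows that the closure of $\Gamma_\eta$ is smooth, and that its special fibre is a vector subgroup of $\fg_s\times U_s$ of dimension $u(s)$. The Lie algebra of this closure lies in the diagonal of $\fg\times\fg$, as it does so generically. Hence its special fibre is $\Gamma_s$.

We obtain smooth closed subschemes $T,L\subset G$ and $\Gamma\subset\fg\times G$ with the given fibres. Their fibre products over $B$ are reduced, so they are subgroups. The group $T$ is a torus because its fibres are tori \cite[Exp.~X, 8.2]{SGA3}. The first projection $\Lie\Gamma\to\fg$ is injective on fibres, so its image is a subbundle $\fu$. Since $\Gamma$ is reduced, $\Gamma\to\fg$ factors through $\fu$. The map $\Gamma\to\fu$ is a fibrewise isomorphism of smooth $B$-schemes, hence an isomorphism. This gives a homomorphism $\fu\to G$, and $T\times\fu\to L$ is an isomorphism for the same reasons.

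The quotient $G/L$ is a smooth separated group algebraic space of finite type, whose fibres are abelian varieties. It is proper by (D2) and the valuative criterion. By Raynaud's theorem \cite[Thm.~I.1.9]{FC}, it is an abelian scheme.
\end{proof}

\begin{lemma}\label{lift}
Let $G$ be a commutative family of groups over a noetherian ring $R$. Every decomposition of $G$ over $R_\red$ lifts to $R$.
\end{lemma}

\begin{proof}
It suffices to lift from $R/J$ to $R$ when $J^2=0$. The torus and its homomorphism to $G$ lift by \cite[Exp.~IX, \S3]{SGA3}. Lift the vector bundle to a bundle $V$ over $R$. As $G$ is smooth and $V$ is affine, its map to $G$ lifts to a morphism of schemes $f\colon V\to G$ with $f(0)=0$.

Morphisms $V^r\to G$ that vanish modulo $J$ are polynomial maps with values in the module $J\otimes_R\Lie G$. One of them is $h(x)=f(2x)-2f(x)$, whose value and differential at the origin are zero. Write $h=\sum_{n\geq2}h_n$ with $h_n$ homogeneous of degree $n$, and replace $f$ by $f-\sum h_n/(2^n-2)$. Now $f(2x)=2f(x)$. The polynomial map $c(x,y)=f(x+y)-f(x)-f(y)$ then satisfies $c(2x,2y)=2c(x,y)$, so it is linear. It vanishes for $x=0$ and for $y=0$, hence is zero. Thus $f$ is a homomorphism.

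The map $T\times V\to G$ is a closed immersion with proper quotient, since this is true modulo $J$. The quotient is smooth, so it is an abelian scheme.
\end{proof}

\begin{definition}[Irregular type]
Let $G$ be a commutative family of groups over $B$, with $\beta$ locally constant. Let $T\times\fu$ be the decomposition of $G$ over $B^\sn$, and put $\sI(S)=\Gamma(S^\sn,\fu^*)$. For $\xi\in G^\natural(S)$, the restriction of $\xi$ to $\fu_{S^\sn}$ is $(\cO,\dd+\lambda)$ for a unique $\lambda\in\sI(S)$, by Proposition~\ref{vector}. We set $\irr(\xi)=\lambda$, and we denote the kernel of $\irr\colon G^\natural\to\sI$ by $G^\reg$.
\end{definition}

By (S2) and (S3), $\sI$ is an \'etale sheaf, commutes with filtered colimits of rings, and is invariant under universal homeomorphisms. As $S^\sn$ is reduced, an equality in $\sI(S)$ can be checked at the points of $S$.

\section{Moduli of character sheaves}
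\subsection{Families with a decomposition}\label{sec:decomposed}
Let $G$ be a commutative family of groups, and let $\psi\colon G\to A$ be a surjective homomorphism to an abelian scheme. Its kernel $L$ may have disconnected fibres. Let $K_G(S)$ be the group of classes of pairs $(E,\alpha)$, where $E$ is a commutative extension of $A_S$ by $\Gm$ and $\alpha$ is an invariant form on $\psi^*E$ restricting to $\dd z/z$.

By the Barsotti--Weil formula \cite[Cor.~3.6]{RR}, the extensions $E$, which have no nontrivial automorphisms, are classified by the dual abelian scheme $A'$. The choices of $\alpha$ form a torsor under the bundle $\Omega_G$ of invariant forms. So $K_G$ is an extension of $A'$ by $\Omega_G$, and in particular a family of groups.

The map $(E,\alpha)\mapsto(\psi^*E,\alpha)$ fits into an exact sequence
\begin{equation}\label{Kseq}
0\to\sHom(L,\Gm)\to K_G\to G^\natural.
\end{equation}
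Indeed, by Lemma~\ref{pairs}, an element of its kernel amounts to an extension $E$ together with a homomorphism $\sigma\colon G\to E$ over $A$: the form $\alpha$ and the horizontal splitting determine each other. Such a datum is the pushout of $G$ along the character $\sigma|_L$.

\begin{proposition}\label{decomposed}
Suppose that $G$ has a decomposition $T\times V$, with quotient $A$. Put $H=G/V$ and $X=\sHom(T,\Gm)$. Then
\[G^\reg=H^\natural=K_H/X\qquad\text{and}\qquad G^\natural\times_\sI V^*=K_G/X.\]
These are smooth algebraic spaces with geometrically connected fibres, of dimensions $\beta(b)$ and $\dim G_b+a(b)$ respectively.
\end{proposition}

\begin{proof}
Over $B^\sn$ we have $V=\fu$, by uniqueness. Proposition~\ref{vector} then identifies $\irr$ with the restriction map $G^\natural\to V^\natural$. So $G^\reg=H^\natural$ by Lemma~\ref{leftexact}.

An extension of $T_S$ by $\Gm$ is a torus, so it splits \'etale locally on $S$. Hence every extension of $H_S$ by $\Gm$ comes \'etale locally from $A_S$. This shows that $K_H\to H^\natural$ is an epimorphism, and its kernel is $X$ by \eqref{Kseq}.

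For $(E,\alpha)\in K_G(S)$, the extension $\psi^*E$ is canonically split over $V$. Pulling $\alpha$ back along this splitting defines a map $K_G\to V^*$ that lifts the irregular type. Its kernel is $K_H$, and it is surjective because $\Omega_G\to V^*$ is. Therefore $K_G/X\to G^\natural\times_\sI V^*$ is a morphism of extensions of $V^*$ by $H^\natural$, hence an isomorphism.

Both spaces are quotients of a family of groups by a free action of an \'etale group scheme. This gives the last assertion.
\end{proof}

\subsection{The moduli functor on all test schemes}

\begin{theorem}\label{main}
Let $G$ be a commutative family of groups over $B$, with $\beta$ locally constant. Let $S$ be a $B$-scheme and let $\theta\in\sI(S)$. The functor $P_\theta=G^\natural\times_{\sI,\theta}S$ is an algebraic space, smooth and surjective over $S$, with geometrically connected fibres of dimension $\beta$. In particular this holds for $G^\reg\to B$, and $\irr$ is an epimorphism of \'etale sheaves.
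\end{theorem}

\begin{proof}
Suppose first that $G_S$ has a decomposition and that $\theta$ is the restriction of an invariant form $\omega$ on $G_S$. Tensoring with $(\cO,\dd+\omega)$ identifies $G^\reg_S$ with $P_\theta$, and Proposition~\ref{decomposed} applies. This case includes spectra of fields. It therefore remains to prove that $P_\theta$ is always a smooth algebraic space.

By Lemma~\ref{pairs} and the properties of $\sI$, the functor $P_\theta$ is an fppf sheaf, commutes with filtered colimits, and satisfies patching. The assertion is local on $S$ and stable under base change. Descending $G_S$ and $\theta$, we may assume that $B=S=\Spec R$ with $R$ of finite type over $\Q$. We use induction on $\dim R$, starting from the zero ring.

Choose $f\in R$, in no minimal prime, such that $R^\sn\subset R_\red[1/f]$. Lift a finite set of generators of the $R$-algebra $R^\sn$ to $R[1/f]$, and let $R_1\subset R[1/f]$ be the $R$-algebra generated by the lifts. These are integral over $R$, since they are so modulo nilpotents. Hence $R\to R_1$ is finite, and
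\[R_1[1/f]=R[1/f],\qquad(R_1)_\red=R^\sn.\]
In particular $R\to R_1$ is a universal homeomorphism.

By Theorem~\ref{chevalley} and Lemma~\ref{lift}, $G$ has a decomposition over $R_1$. The maps $\Omega_G\otimes R_1\to\Omega_G\otimes R^\sn\to\fu^*$ are surjective, so $\theta$ comes from an invariant form over $R_1$. By the first paragraph, $P_\theta$ is a smooth algebraic space over $R_1$. By induction, the same holds over $R/f^n$ for every $n$. Proposition~\ref{criterion} concludes the proof.
\end{proof}

\begin{corollary}\label{flat}
If moreover $B$ is seminormal, then $G^\flat=G^\natural\times_\sI\fu^*$ has the properties stated in Corollary~\ref{corB}.
\end{corollary}

\begin{proof}
Theorem~\ref{chevalley} and Proposition~\ref{decomposed} give $G^\flat=K_G/X$, with the stated dimension. The map $(\omega,(E,\alpha))\mapsto(E,\omega+\psi^*\alpha)$ identifies $(\Omega_G\times A^\natural)/\Omega_A$ with $K_G$, so over a field this is the definition of \cite[\S3.2]{Rib}. Since $\irr$ is an epimorphism, the map $G^\flat\to G^\natural$ has the same kernel and cokernel as $\fu^*\to\sI=\fu^*\otimes\cO^\sn$.
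\end{proof}

\begin{proposition}\label{exact}
Let $0\to G_1\to G_2\to G_3\to0$ be an exact sequence of commutative connected algebraic groups over a field. Then $0\to G_3^\flat\to G_2^\flat\to G_1^\flat\to0$ is exact.
\end{proposition}

\begin{proof}
Let $L_i=T_i\times U_i$ be the affine part of $G_i$. Then $L_2\to L_3$ is surjective, and $L_1$ is the identity component of its kernel. Hence $0\to U_1\to U_2\to U_3\to0$ is exact and the abelian rank is additive. The functors $G^\natural$, $\fu^*$ and $\sI$ thus all give left exact sequences, and so does their fibre product $G^\flat$.

The dimension of $G^\flat$ is additive. So left exactness implies that $\Lie G_2^\flat\to\Lie G_1^\flat$ is surjective. This is the differential of the pullback map $K_{G_2}\to K_{G_1}$, which is therefore an epimorphism, as $K_{G_1}$ is connected.
\end{proof}

\begin{remark}\label{correction}
The last example of \cite[\S3.2]{Rib} concerns the sequence $0\to E\to G\to\Gm\to0$, where $E$ is an elliptic curve and $G=(E\times\Gm)/\mu_p$. The computation there treats the composite $\Gm\to G\to G/E$ as the identity. This composite is an isogeny of degree $p$. The map it induces on moduli spaces has kernel $\Z/p$, which cancels the group $\Z/p$ found in that example.
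\end{remark}

\subsection{Degenerating families}

\begin{theorem}\label{converse}
Let $G$ be a commutative family of groups over a locally noetherian scheme $B$. There is an algebraic space $Y$ over $B$ with $Y(S)\simeq G^\natural(S)$, functorially in seminormal $B$-schemes $S$, if and only if $\beta$ is locally constant. The functor $G^\natural$ is an algebraic space if and only if, in addition, $u=0$.
\end{theorem}

\begin{proof}
If $\beta$ is locally constant, we may take for $Y$ the space $G^\flat$ over $B^\sn$, by (S1). If also $u=0$, then $G^\natural=G^\reg$ is an algebraic space. If $u(b)>0$ for some $b$, the kernel of $G_b^\flat\to G_b^\natural$ is a nonzero formal vector group. This is not an algebraic space, so neither is $G^\natural$.

Now suppose that $Y$ exists and that $\beta$ is not locally constant. After a base change, $B$ is the spectrum of a complete discrete valuation ring $O$ with algebraically closed residue field, $\beta(s)<\beta(\eta)$, and $T_\eta$ is split. Choose an affine scheme $W$, an \'etale map $W\to Y$, and a rational point $w\in W_s$ above the trivial character sheaf. Since $O$ is henselian, an $O$-point lifts uniquely along an \'etale map once a lift of its closed point is given. Let $w_0\in W(O)$ be the lift of the trivial character sheaf through $w$.

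\emph{Step 1: $W^\sn$ is of finite type over $O$.} Write $W^\sn=\Spec C$. By (S3), $C$ is a filtered colimit of seminormal $O$-algebras $C_i$ of finite type. The functor $Y$ commutes with this colimit because $G^\natural$ does. So does $W$, as it is \'etale over $Y$. Hence $\Spec C\to W$ factors through some $\Spec C_i$, and $\Spec C_i\to W$ lifts to $\Spec C$ by (S1). The composite $C\to C_i\to C$ is the identity, so $C$ is a quotient of $C_i$.

\emph{Step 2: $a(\eta)\leq a(s)$.} Let $b\in\{\eta,s\}$. The spaces $G_b^\flat$ and $Y_b$ have the same points on seminormal schemes. As $G_b^\flat$ is the quotient of a smooth scheme by an \'etale equivalence relation, this identification is induced by a morphism $G_b^\flat\to Y_b$. Its base change $W\times_YG_b^\flat\to W_b$ has smooth source and is bijective on seminormal schemes. Therefore
\begin{equation}\label{chart}
W\times_YG_b^\flat=(W_b)^\sn.
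\end{equation}
So the fibre of $W^\sn$ at $b$ has pure dimension $\dim G_b+a(b)$. The inequality follows from Step~1 and the upper semicontinuity of fibre dimension along $w_0$.

\emph{Step 3: a character that dies on the special fibre.} Let $L\subset G$ be the closure of $T_\eta\times U_\eta$; it is smooth and affine by (D1). The special fibre of $A=G/L$ is connected of dimension $a(\eta)$. Its abelian rank is $a(s)$, because $L_s$ is affine. By Step~2, $a(s)=a(\eta)$ and $A_s$ is an abelian variety. Thus $A$ is an abelian scheme by (D2), and $t(s)<t(\eta)$.

Every character $\chi$ of $L_\eta$ extends to $L$. Indeed, each component of $L_s$ meets a section $g\in L(O)$, and the order of $\chi$ along that component is the valuation of $\chi(g)$. These orders define a homomorphism from the finite group $\pi_0(L_s)$ to $\Z$, so they vanish. Hence $\chi$ is a unit on the regular scheme $L$.

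The character group of $L$ is therefore free of rank $t(\eta)$, while that of $L_s$ has rank at most $t(s)$. So some character $\chi\neq1$ of $L$ is trivial on $L_s$.

\emph{Step 4: the contradiction.} Let $K=K_G$ be the group attached to $G\to A$, and let $x\in K(O)$ be the image of $\chi$ under \eqref{Kseq}. The sections $nx$, for $n\in\Z$, all pass through the origin of $K_s$, have distinct generic points, and map to zero in $G^\natural(O)$.

As $K$ is regular, the map $K\to G^\natural$ defines a morphism $K\to Y$. Choose an affine \'etale neighbourhood $K'$ of the point $(0,w)$ of $K\times_YW$. The sections $nx$ lift to sections of $K'$ through the chosen point. Their images in $W(O)$ all equal $w_0$, by uniqueness of lifts. So $K'_\eta\to W_\eta$ has an infinite fibre. On the other hand, $K_\eta\to G_\eta^\flat$ is \'etale. By \eqref{chart}, the map $K'_\eta\to W_\eta$ is then an \'etale map of affine schemes $K'_\eta\to(W_\eta)^\sn$ followed by a homeomorphism. Its fibres are finite, a contradiction.
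\end{proof}

\subsection{Non-commutative groups}
Let $G$ be a connected algebraic group over a field $k$, with largest connected affine subgroup $G_\aff$ and centre $Z(G)$. By Rosenlicht's decomposition, $G=G_\aff\cdot Z(G)^0$; see \cite[\S5.1]{Bri}. So $D=[G,G]$ is the derived group of $G_\aff$, and $\Lie D=[\Lie G,\Lie G]$ by \cite[Prop.~7.8]{Bor}. A Levi decomposition gives $D=N\rtimes M'$, with $N$ unipotent and $M'$ semisimple. Let $M\to M'$ be the simply connected cover, let $\mu$ be its kernel, and put $\Phi=\sHom(\mu,\Gm)$. The symbols $\fu$ and $\sI$ refer to $G^\ab$.

\begin{theorem}\label{noncommutative}
There is an exact sequence of \'etale sheaves on all $k$-schemes
\[0\to(G^\ab)^\natural\to G^\natural\to\Phi\to0.\]
The irregular type extends uniquely to a homomorphism $G^\natural\to\sI$. The sheaf $G^\flat=G^\natural\times_\sI\fu^*$ is a smooth group algebraic space, extension of $\Phi$ by $(G^\ab)^\flat$, and the sequence of Corollary~\ref{corB} is exact for $G$. In particular, $G^\flat$ represents $G^\natural$ on seminormal schemes, and $G^\natural$ is an algebraic space if and only if $\fu=0$.
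\end{theorem}

\begin{proof}
Let $(E,\alpha)\in G^\natural(S)$. We first show that its restriction to $N$ is trivial. As a variety, $N$ is the product of subgroups isomorphic to $\Ga$. By multiplicativity, it suffices to treat each of them. By Proposition~\ref{vector}, we may then assume that $S$ is the spectrum of a field. The bi-invariant form $\alpha$ vanishes on $\Lie[E,E]=[\Lie E,\Lie E]$, so $[E,E]\to D$ is an isogeny. A subgroup $\Ga\subset D$ lifts along this isogeny, and the lift is a horizontal splitting.

Let $S$ be arbitrary again. The pullback of $E$ to $M_S$ is a reductive group scheme. Its derived group \cite[Exp.~XXII, \S6.2]{SGA3} maps isomorphically to $M_S$, because $M$ is simply connected. We obtain a homomorphism $\sigma\colon M_S\to E$ over $G_S$, and $\sigma^*\alpha=0$ because $\Lie M$ is perfect. Sending $(E,\alpha)$ to the character $\sigma|_\mu$ defines a homomorphism $c\colon G^\natural\to\Phi$. It vanishes exactly when the pair is trivial on $M'$. By multiplicativity and the first paragraph, this means that the pair is trivial on $D$. So $\ker c=(G^\ab)^\natural$ by Lemma~\ref{leftexact}.

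Let $Q$ be the product of $Z(G)^0$ and the radical of $G_\aff$. This is a connected solvable normal subgroup with $G=Q\cdot M'$, and $Q\cap M'$ is finite. So $Q\rtimes M\to G$ is an isogeny, whose kernel $F$ is central and contains $\mu$. Over a finite extension of $k$, every character of $\mu$ extends to $F$. Pushing out the isogeny along such an extension gives a central extension of $G$ by $\Gm$, to which $\dd z/z$ descends. This is a character sheaf of finite order whose image under $c$ is the given character. Thus the torsion subsheaf of $G^\natural$ already surjects onto $\Phi$.

Let $n$ be the order of $\Phi$. As $\sI$ is a sheaf of $\Q$-vector spaces, the formula $\irr(\xi)=\frac1n\irr(\xi^{\otimes n})$ gives the unique extension of $\irr$. It is an epimorphism and kills torsion. Hence $G^\flat$ is an extension of $\Phi$ by $(G^\ab)^\flat$, and so a smooth algebraic space. As in Corollary~\ref{flat}, the map $G^\flat\to G^\natural$ has the same kernel and cokernel as $\fu^*\to\sI$. It is an isomorphism if $\fu=0$; otherwise its kernel is not an algebraic space.
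\end{proof}

\begin{remark}\label{hypotheses}
With the present definition of character sheaves, connectedness and characteristic zero are needed even for smooth test schemes. For $G=\Z/2$, the functor is $S\mapsto\Pic(S)[2]$, which is not a Zariski sheaf. For $\Gm$ over a field $\kappa$ of characteristic $p$, the character sheaves are the connections $\dd+\lambda\,\dd x/x$ with $\lambda\in\kappa/\mathbb{F}_p$. This functor of $\kappa$ fails Galois descent along Artin--Schreier extensions.
\end{remark}

\appendix
\section{Seminormal schemes and pinching}\label{appendix}
\subsection{Basic properties of seminormal schemes}
We use the following standard facts about $\Q$-schemes; see \cite{Swa}, \cite{GT} and \cite[Tag 0EUK]{Stacks}.
\begin{itemize}
\item[(S1)] Regular schemes are seminormal, and seminormal schemes are reduced. The map $S^\sn\to S$ is a universal homeomorphism inducing isomorphisms on residue fields. Every morphism from a seminormal scheme to $S$ factors uniquely through it.
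\item[(S2)] A universal homeomorphism induces an isomorphism of seminormalizations. In particular, a universal homeomorphism from a reduced scheme to a seminormal one is an isomorphism.
\item[(S3)] Seminormalization commutes with smooth base change and with filtered colimits of rings. If $R$ is excellent, then $R^\sn$ is finite over $R$ and lies in the normalization of $R_\red$.
\item[(S4)] If $R$ is seminormal, then $\Pic(R[x_1,\dots,x_n])=\Pic(R)$.
\end{itemize}

The next criterion is in the spirit of Koll\'ar's results on simultaneous normalization \cite{Kol}. We give a direct proof.

\begin{proposition}\label{smoothness}
Let $Y\to B$ be a morphism of schemes of finite type over $\Q$, with $B$ seminormal. For each $b\in B$, let $Z_b\subset Y_b$ be a smooth closed subscheme, and use the same notation for its base change to any field. Assume that:
\begin{enumerate}
\item the union $Z$ of the $Z_b$ is constructible in $Y$;
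\item for every discrete valuation ring $O$ over $B$, the closure of $Z_\eta$ in $Y_O$ is smooth over $O$, with special fibre $Z_s$.
\end{enumerate}
Then $Z$ is closed. With its reduced structure, it is smooth over $B$ and its fibres are the $Z_b$.
\end{proposition}

\begin{proof}
Every specialization in $Y$ is realized by a discrete valuation ring. So $Z$ is stable under specialization by (2), and closed by (1).

Let $z\in Z$ lie over $b$. In a neighbourhood of $z$, choose a $B$-morphism $\pi\colon Z\to\A^r_B$ whose restriction to $Z_b$ is \'etale at $z$. Then $\pi$ is quasi-finite at $z$. Let $W$ be the strict henselization of $\A^r_B$ at $\pi(z)$; it is seminormal by (S3). The scheme $Z\times_{\A^r_B}W$ has an open and closed subscheme $Z'$ that is finite over $W$ and local, with closed point above $z$. Moreover $Z'$ is reduced. We claim that each geometric fibre of $Z'\to W$ has exactly one point.

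This is clear over the closed point. For another point $w$, choose a strictly henselian discrete valuation ring $O$ and a local map $\Spec O\to W$ sending $\eta$ to $w$. Let $\overline Z$ be the closure in (2), which has the same support as $Z\times_B\Spec O$. By the fibrewise criterion, $\overline Z\to\A^r_O$ is \'etale at the points of the special fibre above $z$. Pulling back along the section of $\A^r_O$ given by $\Spec O\to W$, we see that $(Z'\times_W\Spec O)_\red$ is \'etale over $O$. It is also finite and local, so it equals $\Spec O$. This proves the claim.

Thus $Z'\to W$ is a universal homeomorphism, hence an isomorphism by (S2). So $\pi$ is \'etale at $z$. It follows that $Z$ is smooth over $B$, and its fibres, being reduced, are the $Z_b$.
\end{proof}

\subsection{Descent of representability}

\begin{lemma}\label{conductor}
Let $C\to C_1$ be a finite map of noetherian rings that becomes an isomorphism after inverting $f\in C$. Some ideal $J\subset C$ containing a power of $f$ maps isomorphically onto an ideal of $C_1$.
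\end{lemma}

\begin{proof}
Choose $n$ such that $f^n$ kills the cokernel of $C\to C_1$ and the $f$-power torsion of $C$. Let $J'$ be the preimage of $f^nC_1$, and put $J=f^nJ'$. Then $J$ contains $f^{2n}$ and maps onto $f^{2n}C_1$. The kernel of $C\to C_1$ is $f$-power torsion, so it meets $f^nC$, and hence $J$, trivially.
\end{proof}

The following proof uses Ferrand's pinching construction \cite{Fer} on \'etale charts. It also uses topological invariance: an integral universal homeomorphism of algebraic spaces induces an equivalence between their categories of \'etale algebraic spaces \cite[Tag 05ZH]{Stacks}.

\begin{proposition}\label{criterion}
Let $R\to R_1$ be a finite universal homeomorphism of noetherian rings that becomes an isomorphism after inverting $f\in R$. Let $P$ be an fppf sheaf on $R$-schemes that commutes with filtered colimits of rings and satisfies patching. If $P$ is a smooth algebraic space over $R_1$ and over $R/f^n$ for every $n$, then it is a smooth algebraic space over $R$.
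\end{proposition}

\begin{proof}
Choose an ideal $I\subset R$ as in Lemma~\ref{conductor}, and let $\Spec\Lambda_1\to P_{R_1}$ be \'etale. By topological invariance, $\Spec\Lambda_1/I\Lambda_1$ descends to an \'etale algebraic space over $P_{R/I}$. This space admits a finite surjection from an affine scheme, so it is an affine scheme $\Spec\Lambda_0$ by Chevalley's theorem \cite[Thm.~8.1]{Ryd}. Put
\[\Lambda=\Lambda_1\times_{\Lambda_1/I\Lambda_1}\Lambda_0,\qquad W=\Spec\Lambda.\]
Flat modules patch \cite[Thm.~2.2]{Fer}, so $\Lambda$ is flat over $R$, with $\Lambda\otimes_RR_1=\Lambda_1$ and $\Lambda/I\Lambda=\Lambda_0$. The extension $\Lambda\subset\Lambda_1\times\Lambda_0$ is then finite, so $\Lambda$ is of finite type over $R$ by the Artin--Tate lemma. Its geometric fibres are those of $\Lambda_1$, so it is smooth. Patching gives a map $W\to P$.

This map is \'etale over $R_1$. Over $R/f^n$ it is a morphism of smooth algebraic spaces that is \'etale on geometric fibres, hence is \'etale. We show that it is representable by \'etale algebraic spaces over $R$. By a limit argument, it suffices to consider $Q=W\times_P\Spec C$, where $C$ is of finite type over $R$.

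The restriction of $Q$ to $C\otimes_RR_1$ is an \'etale algebraic space. It descends to an \'etale algebraic space $Q'$ over $C$. For a $C$-algebra $C'$, put $C'_1=C'\otimes_RR_1$. Topological invariance gives $Q'(C')=Q(C'_1)$, so there is a natural map $Q\to Q'$. Both functors commute with filtered colimits, so it suffices to prove that $Q(C')\to Q(C'_1)$ is bijective when $C'$ is noetherian.

Lemma~\ref{conductor} gives a pinching square for $C'\to C'_1$ whose ideal $J$ contains a power of $f$. As $Q$ is a fibre product of functors satisfying patching,
\[Q(C')=Q(C'_1)\times_{Q(C'_1/J)}Q(C'/J).\]
Over $C'/J$ the functor $Q$ is an \'etale algebraic space, so $Q(C'/J)\to Q(C'_1/J)$ is bijective. Hence $Q(C')=Q(C'_1)$, and $Q=Q'$.

As $\Spec\Lambda_1$ runs through an \'etale cover of $P_{R_1}$, the maps $W\to P$ are jointly surjective. So $P$ is an algebraic space \cite[Tag 04S6]{Stacks}, and it is smooth because the charts $W$ are.
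\end{proof}

\end{document}
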